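# Complete Transformations from Logic Programs to Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider-Kamp, Giesl, Serebrenik, and Thiemann translate every definite logic program into a term rewrite system (TRS) over infinite terms. They prove that termination of the TRS implies termination of the program without occur check, and they leave the converse open. We prove the converse and show that derivation heights change by a factor of at most 2. It follows that their dependency pair criterion is exact for all well-moded programs. With occur check, the converse is false. We repair this by compiling the occur check into pure definite clauses, which turns a derivation height $h$ into $O(h\log\log h)$. Finally, we remove infinite terms altogether. For every definite program, with or without occur check, we construct an ordinary TRS of linear size that terminates if and only if the given class of queries does. Its overhead in derivation height is logarithmic.

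**Keywords:** logic programming, termination analysis, term rewriting, dependency pairs, occur check

## 1. Introduction

A transformational termination proof replaces a logic program by a TRS. The transformation is *sound* if termination of the TRS implies termination of the program, and it is *complete* if the converse holds. Only a complete transformation guarantees that no termination proof is lost, and only then does an infinite reduction reveal a non-terminating query. We study both properties for definite programs with the left-to-right selection rule.

### 1.1 The Transformation for Arbitrary Programs

Our starting point is the article of Schneider-Kamp, Giesl, Serebrenik, and Thiemann [2009], cited below as [SGST]. It assigns a TRS $\mathcal R_{\mathcal P}$ to every definite program $\mathcal P$. Unification is simulated by matching, where the variables of a rule may stand for infinite constructor terms. The main theorem [SGST, Thm. 3.7] states that this transformation is sound, even for logic programming without occur check.

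Completeness is posed as an open problem in a footnote to that theorem and again in [SGST, Sect. 7.2]. The question concerns the semantics without occur check, since with occur check it has a negative answer.

**Example 1.1** (cf. [SGST, Ex. 2.3]). Consider the program
$$\mathsf p(X)\ \text{:–}\ \mathsf{eq}(X,\mathsf f(X)),\ \mathsf p(X).\qquad\qquad \mathsf{eq}(X,X).$$
With occur check, the query $\mathsf p(X)$ fails finitely. Without it, $X$ is bound to $\mathsf f(\mathsf f(\ldots))$ and the query loops. By soundness, $\mathcal R_{\mathcal P}$ is non-terminating as well.

### 1.2 Completeness Results for Logic Programs

Complete transformations are known for restricted classes: input-driven programs [Aguzzi and Modigliani 1993], simply and flatly well-moded programs [Marchiori 1994], and simply moded programs [Ohlebusch 2001]. Later work introduced dependency triples [Schneider-Kamp et al. 2010] and symbolic evaluation graphs [Giesl et al. 2012]. We know of no completeness theorem for their translations to rewriting that covers all definite programs.

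Within logic programming, termination has exact characterizations in terms of ground instances [Bezem 1993; Apt and Pedreschi 1993]; see [Pedreschi et al. 2002] for a survey. We borrow from this work the use of lifting and König's lemma. Apt and Pellegrini [1994] confine the occur check to calls of a built-in unification predicate, whereas we will use no built-ins.

We obtain the following results for arbitrary definite programs.

- **(A)** Without occur check, the transformation of [SGST] is complete, and it preserves derivation heights up to a factor of 2 (Theorem 3.2). This also determines exactly what the dependency pair criterion of [SGST] expresses (Theorem 3.3).
- **(B)** After a clause-by-clause preprocessing of linear size, the same transformation is sound and complete with occur check (Theorem 4.6).
- **(C)** For both semantics there is a sound and complete transformation into an *ordinary* TRS of linear size (Theorem 5.4). It needs no infinite terms, extra variables, evaluation strategy, or restriction to start terms.

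Termination of ordinary TRSs is $\Pi^0_2$-complete [Endrullis et al. 2011], so some computable reduction as in (C) exists for general reasons. What (C) adds is an explicit construction of linear size with a quasi-linear bound on derivation heights.

### 1.3 Structure of the Paper

Section 2 fixes notation and states the results that we use. Sections 3, 4, and 5 prove (A), (B), and (C). Section 6 discusses limitations and shows that the comparison procedure behind (B) is asymptotically optimal. Section 7 concludes.

## 2. Preliminaries on Logic Programming and Rewriting

We fix finite sets $\Sigma$ and $\Delta$ of function and predicate symbols, and a constant $\mathsf a\in\Sigma$. The sets of finite and of possibly infinite terms are $\mathcal T(\Sigma,\mathcal V)$ and $\mathcal T^\infty(\Sigma,\mathcal V)$. We omit $\mathcal V$ for ground terms. The size of a finite term is $|t|$, and logarithms have base 2.

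### 2.1 Logic Programming

A program $\mathcal P$ is a finite set of finite clauses $H\ \text{:–}\ B_1,\ldots,B_k$. For a clause $c$, let $\mathit{Sub}(c)$ consist of the arguments of its atoms and all their subterms. Let $M$ be the least positive integer that bounds every $|\mathit{Sub}(c)|$ and every arity. Constants in estimates depend only on $\mathcal P$ and the signature.

A parameter $\kappa\in\{\mathit{oc},\infty\}$ selects the semantics.

- For $\kappa=\mathit{oc}$ (with occur check), queries and unifiers consist of finite terms. We put $\mathcal U^{\mathit{oc}}=\mathcal T(\Sigma)$.
- For $\kappa=\infty$ (without occur check), queries are rational, i.e., they have finitely many different subterms, and unifiers may be infinite. We put $\mathcal U^\infty=\mathcal T^\infty(\Sigma)$. Unifiable rational atoms have a rational most general unifier (mgu) [Huet 1976].

The *height* $h^\kappa_{\mathcal P}(Q)\in\mathbb N\cup\{\infty\}$ is the supremum of the lengths of the derivations of $Q$. A derivation is determined up to renaming by its sequence of clauses. So by König's lemma, $Q$ terminates iff its height is finite.

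**Definition 2.1 (Classes of Queries).** An *argument filter* $\pi$ assigns a set $\pi(f)\subseteq\{1,\ldots,n\}$ to every symbol $f/n$. The term or atom $\pi(t)$ results from $t$ by deleting all other arguments, at every depth. We say that $\mathcal P$ *terminates for $\pi$* if every atomic query $Q$ for which $\pi(Q)$ is finite and ground terminates.

A *pattern* is a finite ground atom $q$ over the filtered signature. The atom $q^\circ$ results from $q$ by filling every deleted argument with a different variable.

Thus $q^\circ$ is finite and linear, and its instances are exactly the atoms $A$ with $\pi(A)=q$.

A *ground step* with the clause $H\ \text{:–}\ B_1,\ldots,B_k$ and a substitution $\gamma:\mathcal V\to\mathcal U^\kappa$ replaces a ground query $H\gamma,G$ by $B_1\gamma,\ldots,B_k\gamma,G$. A *ground derivation* is a sequence of such steps. It is *successful* if it ends in the empty query $\Box$. The following lemma is standard.

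**Lemma 2.2 (Lifting).** *Let $c_1,\ldots,c_n$ be clauses of $\mathcal P$.*

*(a) If these clauses give a derivation from $Q$ to $Q'$ with composed mgu $\theta$, then they give a ground derivation from every ground instance of $Q\theta$ to an instance of $Q'$.*

*(b) If they give a ground derivation from an instance $G$ of $Q$ to $G'$, then they give a derivation from $Q$ to some $Q'$ with composed mgu $\theta$ such that $(G,G')$ is an instance of $(Q\theta,Q')$.*

*Proof.* For (a), let $Q_i$ be the queries and $\theta_i$ the mgus. For every ground substitution $\gamma$, the queries $Q_i\theta_{i+1}\cdots\theta_n\gamma$ form a ground derivation.

For (b), suppose that after $i$ steps there is a ground substitution $\rho$ with $G=Q\theta_1\cdots\theta_i\rho$ such that $Q_i\rho$ is the current ground query. On a fresh variant of $c_{i+1}$, redefine $\rho$ to be the substitution of the next ground step. Then $\rho$ unifies the head of this variant with the first atom of $Q_i$. Hence there is an mgu $\theta_{i+1}$, and $\rho=\theta_{i+1}\rho'$ for a ground substitution $\rho'$. Continue with $\rho'$. ∎

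Consequently, $h^\kappa_{\mathcal P}(Q)$ is the supremum of the lengths of ground derivations from instances of $Q$. In particular,
$$\mathcal P\text{ terminates for }\pi\text{ under }\kappa\quad\text{iff}\quad h^\kappa_{\mathcal P}(q^\circ)<\infty\text{ for all patterns }q.\tag{1}$$

### 2.2 Term Rewriting

The root symbols of the left-hand sides of a TRS are *defined*, and all other symbols are *constructors*. A rule satisfies the *variable condition* if all its variables occur on the left. An *ordinary* TRS has finitely many rules, satisfies the variable condition, and rewrites finite terms with arbitrary substitutions.

In *infinitary constructor rewriting*, the variable condition is dropped, and variables are instantiated by possibly infinite constructor terms. In both settings, $\mathit{dh}(t)$ is the supremum of the lengths of reductions from $t$.

**Definition 2.3 (The TRS $\mathcal R_{\mathcal P}$ [SGST]).** A fact $p(\vec s)$ yields the rule $p_{in}(\vec s)\to p_{out}(\vec s)$. For a clause $c$ of the form $p(\vec s)\ \text{:–}\ p_1(\vec s_1),\ldots,p_k(\vec s_k)$ with $k\ge1$, let $V_i$ list the variables of $\vec s,\vec s_1,\ldots,\vec s_i$. Then $c$ yields
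$$\begin{aligned}
p_{in}(\vec s)&\to u_{c,1}(p_{1,in}(\vec s_1),V_0),\\
u_{c,i}(p_{i,out}(\vec s_i),V_{i-1})&\to u_{c,i+1}(p_{i+1,in}(\vec s_{i+1}),V_i)\qquad(1\le i<k),\\
u_{c,k}(p_{k,out}(\vec s_k),V_{k-1})&\to p_{out}(\vec s).
\end{aligned}$$
These rules are used with infinitary constructor rewriting. The set $S_\pi$ of *start terms* consists of all $p_{in}(\vec t)$ with $\vec t$ from $\mathcal T^\infty(\Sigma,\mathcal V)$ such that $\pi(p(\vec t))$ is finite and ground.

**Theorem 2.4 (Soundness [SGST, Lemma 3.4 and Thm. 3.7]).** *Let $\kappa=\infty$.*

*(a) If $p(\vec t)$ has a derivation of length $n$ with composed mgu $\theta$, then $p_{in}(\vec t)\theta$ has a reduction of length at least $n$.*

*(b) If all terms of $S_\pi$ terminate for $\mathcal R_{\mathcal P}$, then $\mathcal P$ terminates for $\pi$.*

## 3. Completeness of the Transformation

Throughout this section, $\kappa=\infty$.

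### 3.1 From Reductions to Derivations

A reduction chooses the values of the variables of a clause one body atom at a time, and it may use constructors outside $\Sigma$. We show that the choices are consistent and that the additional constructors are harmless.

Let $\delta(t)\in\mathcal U^\infty$ result from $t$ by replacing every maximal subterm whose root is not in $\Sigma$, including variables, by $\mathsf a$. On atoms, $\delta$ acts on the arguments. For every term $s$ over $\Sigma$ and every substitution $\sigma$, we have $\delta(s\sigma)=s(\delta\circ\sigma)$.

**Lemma 3.1 (Reductions Yield Ground Derivations).** *Let $\vec t$ be constructor terms, and let $p_{in}(\vec t)\to^m_{\mathcal R_{\mathcal P}}w$. Then $\delta(p(\vec t))$ has a ground derivation of some length $n$ with $m\le2n$. If the root of $w$ is an $out$-symbol, then $w=p_{out}(\vec t)$, and the derivation can be chosen to be successful with $m=2n-1$.*

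*Proof.* We use induction on $m$. The case $m=0$ is trivial. Otherwise, the first step is at the root and uses the first rule of some clause $c$. If $c$ is a fact, then $w$ is the normal form $p_{out}(\vec t)$, and $m=n=1$.

Now let $c$ be as in Definition 2.3. Apart from the first and possibly the last term, all terms of the reduction have the form $u_{c,i}(v,\vec y)$ with constructor terms $\vec y$. So every step takes place at the root or inside $v$. Let $\sigma_1,\ldots,\sigma_j$ be the substitutions of the root steps, where $1\le j\le k+1$.

For $i\le\min(j,k)$, the $i$-th root step produces $u_{c,i}(p_{i,in}(\vec s_i),V_{i-1})\sigma_i$. It is followed by $m_i<m$ steps in the first argument. The induction hypothesis gives a ground derivation $D_i$ from $\delta(p_i(\vec s_i)\sigma_i)$, whose length $n_i$ satisfies $m_i\le2n_i$.

If $i<j$, the next root step requires an $out$-symbol in the first argument. Hence that argument is $p_{i,out}(\vec s_i)\sigma_i$, and we may take $D_i$ to be successful with $m_i=2n_i-1$. Matching the next rule then shows that $\sigma_{i+1}$ and $\sigma_i$ agree on $V_i$.

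Since $V_0\subseteq V_1\subseteq\cdots$, the substitution $\sigma_j$ agrees with each such $\sigma_i$ on $V_i$. For $\gamma=\delta\circ\sigma_j$, we therefore have $\delta(p(\vec t))=p(\vec s)\gamma$, and $D_i$ starts with $p_i(\vec s_i)\gamma$. One ground step with $c$ and $\gamma$, followed by $D_1,D_2,\ldots$, is a ground derivation of length $n=1+\sum_i n_i$.

If $j=k+1$, this derivation is successful, $w=p_{out}(\vec s)\sigma_j=p_{out}(\vec t)$, and $m=k+1+\sum_i(2n_i-1)=2n-1$. If $j\le k$, the root of $w$ is $u_{c,j}$, and $m\le j+\sum_{i<j}(2n_i-1)+2n_j=2n-1$. ∎

**Theorem 3.2 (Completeness of the Transformation).** *Let $\mathcal P$ be any definite program.*

*(a) For every query $Q=p(\vec t)$, with $\sigma$ ranging over the substitutions into $\mathcal T^\infty(\Sigma,\mathcal V)$,*
$$h^\infty_{\mathcal P}(Q)\ \le\ \sup_\sigma\,\mathit{dh}(p_{in}(\vec t)\sigma)\ \le\ 2\,h^\infty_{\mathcal P}(Q).$$

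*(b) For every filter $\pi$, the program $\mathcal P$ terminates for $\pi$ without occur check iff all terms of $S_\pi$ terminate for $\mathcal R_{\mathcal P}$.*

*Proof.* The first inequality is Theorem 2.4(a). The second follows from Lemmas 3.1 and 2.2, since $\delta(Q\sigma)$ is a ground instance of $Q$.

In (b), the "if" direction is Theorem 2.4(b). For the converse, let $p_{in}(\vec t)\in S_\pi$ and $q=\pi(p(\vec t))$. Even if $\vec t$ is not rational, $p(\vec t)$ is an instance of the finite query $q^\circ$. By (a) and (1), we get $\mathit{dh}(p_{in}(\vec t))\le2h^\infty_{\mathcal P}(q^\circ)<\infty$. ∎

### 3.2 Completeness of the Dependency Pair Criterion

We recall the criterion of [SGST]. Every defined symbol $f$ has a fresh constructor $f^\sharp$, and $t^\sharp$ denotes $t$ with its root marked in this way. The set $DP(\mathcal R_{\mathcal P})$ contains $\ell^\sharp\to t^\sharp$ for each rule $\ell\to r$ and each subterm $t$ of $r$ with defined root.

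Let $\pi'$ be a filter on all these symbols. A *$\pi'$-chain* is a sequence of dependency pairs $s_i\to t_i$ with constructor substitutions $\sigma_i$ such that $t_i\sigma_i\to^*s_{i+1}\sigma_{i+1}$. Moreover, $\pi'$ must map every $s_i\sigma_i$, every $t_i\sigma_i$, and all terms of these reductions to finite ground terms.

We call $\pi'$ *admissible* if the filtered rules and dependency pairs satisfy the variable condition and $\pi'(p_{in}^\sharp)=\pi'(p_{in})$ for every defined $p_{in}$. It *induces* the filter $\pi$ with $\pi(f)=\pi'(f)$ for $f\in\Sigma$ and $\pi(p)=\pi'(p_{in})$ for $p\in\Delta$. By [SGST, Cor. 4.5], if an admissible $\pi'$ has no infinite chain, then $\mathcal P$ terminates for the induced filter.

**Theorem 3.3 (Exactness of Dependency Pairs).** *Let $\pi'$ be admissible and induce $\pi$. There is no infinite $\pi'$-chain iff $\mathcal P$ terminates for $\pi$ without occur check.*

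*Proof.* It remains to show that an infinite chain yields a non-terminating query. In a chain, $t_i$ and $s_{i+1}$ have the same root. A pair starting with $u_{c,i}^\sharp$ leads to $u_{c,i+1}^\sharp$ or to some $p_{in}^\sharp$. So after dropping finitely many pairs, we may assume that $s_1\sigma_1=p_{in}^\sharp(\vec t)$, where $\vec t$ are constructor terms.

Remove the root marks and restore the contexts of the right-hand sides. This turns the chain into an infinite reduction of $p_{in}(\vec t)$. As $\pi'(s_1\sigma_1)$ is finite and $\delta$ only prunes terms, $q=\pi(\delta(p(\vec t)))$ is a pattern. By Lemmas 3.1 and 2.2, $h^\infty_{\mathcal P}(q^\circ)=\infty$. ∎

So the only loss in this criterion comes from enlarging the class of queries in order to reach an admissible filter. For well-moded programs, no enlargement is needed. Recall that a moding divides argument positions into inputs and outputs. For a clause $H\ \text{:–}\ B_1,\ldots,B_k$, let $W_i$ consist of the input variables of $H$ and the output variables of $B_1,\ldots,B_i$. The clause is *well moded* if the input variables of each $B_i$ lie in $W_{i-1}$ and the output variables of $H$ lie in $W_k$.

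**Corollary 3.4 (Well-Moded Programs).** *For every well-moded program, there is an admissible $\pi'$ such that all atomic queries with finite ground inputs terminate without occur check iff there is no infinite $\pi'$-chain.*

*Proof.* We take the filter of [SGST, Thm. 6.4]. It keeps all arguments of symbols from $\Sigma$, the inputs of $p_{in}$, and the outputs of $p_{out}$. For $u_{c,i}$, it keeps the first argument and the variables from $W_{i-1}$. Marked symbols are filtered like unmarked ones. Well-modedness gives the variable condition, and Theorem 3.3 applies. ∎

## 4. Logic Programming with Occur Check

By Theorem 3.2, it suffices to transform $\mathcal P$ into a program $\widehat{\mathcal P}$ that behaves without occur check as $\mathcal P$ does with it.

### 4.1 The Ranked Program

We attach a *rank* to every term in a clause and require it to exceed the ranks of the direct subterms. This excludes cyclic terms. Ranks start out as unbound variables, so their comparison needs a bound, which we call *fuel*. A counter lets the fuel grow slowly during the derivation.

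We use fresh function symbols $\mathsf{node}/2$, $\langle\cdot,\cdot\rangle$, $\mathsf 0$, $\mathsf 1$, $\mathsf s/1$, and $\mathsf k/5$, and the following auxiliary clauses:
$$\begin{array}{ll}
\text{(G1)}&\mathsf{gt}(F,\mathsf 1,\mathsf 0).\\
\text{(G2)}&\mathsf{gt}(\mathsf s(F),\langle X,Y\rangle,\langle X',Y'\rangle)\ \text{:–}\ \mathsf{gt}(F,X,X').\\
\text{(G3)}&\mathsf{gt}(\mathsf s(F),\langle X,Y\rangle,\langle X,Y'\rangle)\ \text{:–}\ \mathsf{gt}(F,Y,Y').\\[1mm]
\text{(T1)}&\mathsf{tick}(\mathsf k(\mathsf s(I),J,I',J',F),\ \mathsf k(I,\mathsf s^2(J),I',J',F),\ F).\\
\text{(T2)}&\mathsf{tick}(\mathsf k(\mathsf 0,J,\mathsf s(I'),J',F),\ \mathsf k(\mathsf s(J),\mathsf 0,I',\mathsf s^2(J'),F),\ F).\\
\text{(T3)}&\mathsf{tick}(\mathsf k(\mathsf 0,J,\mathsf 0,J',F),\ \mathsf k(\mathsf s(J),\mathsf 0,\mathsf s(J'),\mathsf 0,\mathsf s^2(F)),\ \mathsf s^2(F)).
\end{array}$$
The predicate $\mathsf{gt}$ performs a binary search for the first differing bit, using equality tests on whole blocks. This idea is familiar from communication complexity [Nisan 1993].

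**Definition 4.1 (Ranked Program).** For every term $t$, let $R_t$ be a fresh variable. We define
$$\widehat X=\mathsf{node}(X,R_X),\qquad \widehat t=\mathsf{node}(f(\widehat t_1,\ldots,\widehat t_m),R_t)\quad\text{for }t=f(t_1,\ldots,t_m).$$
The program $\widehat{\mathcal P}$ contains the six auxiliary clauses. For every clause $c$ of the form $p(\vec s)\ \text{:–}\ p_1(\vec s_1),\ldots,p_k(\vec s_k)$ with $k\ge0$, it also contains the clause $\widehat c$:
$$p(\widehat{\vec s},K,K_k)\ \text{:–}\ \mathsf{tick}(K,K_0,F),\ \Gamma_c,\ p_1(\widehat{\vec s}_1,K_0,K_1),\ \ldots,\ p_k(\widehat{\vec s}_k,K_{k-1},K_k).$$
Here $\Gamma_c$ lists the atoms $\mathsf{gt}(F,R_t,R_{t'})$ for all $t\in\mathit{Sub}(c)$ and all direct subterms $t'$ of $t$.

The filter $\widehat\pi$ agrees with $\pi$ on $\Sigma$ and has $\widehat\pi(p)=\pi(p)\cup\{n+1\}$ for $p/n\in\Delta$. It keeps only the first argument of $\mathsf{node}$, $\mathsf{gt}$, and $\mathsf{tick}$, and all arguments of the other new symbols.

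For $Q=p(\vec t)$, we put $\widehat Q=p(\widehat{\vec t},z_0,K)$, where $z_0=\mathsf k(\mathsf 0,\mathsf 0,\mathsf 0,\mathsf 0,\mathsf s^{M+1}(\mathsf 0))$.

The size of $\widehat{\mathcal P}$ is linear in that of $\mathcal P$.

**Example 4.2.** In Example 1.1, the first clause receives the test $\mathsf{gt}(F,R_{\mathsf f(X)},R_X)$. The subsequent call of $\mathsf{eq}$ has to identify $R_{\mathsf f(X)}$ with $R_X$. This is impossible once the test has succeeded, so the loop disappears.

Let $z_j$ be the counter after $j$ ticks from $z_0$. Its first argument is reset exactly at the ticks $2^i-1$ with $i\ge1$. At these ticks, the third and fourth arguments behave as the first two do at every tick. So (T3) is used exactly at the ticks $2^{2^e-1}-1$ with $e\ge1$. Let $e(j)$ count its uses in the first $j$ ticks. For $j\ge1$, we obtain:
$$\text{tick }j\text{ returns the fuel }\mathsf s^{M+1+2e(j)}(\mathsf 0),\qquad 2^{2^{e(j)}-1}-1\le j<2^{2^{e(j)+1}}.\tag{2}$$

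### 4.2 Soundness and Completeness

For possibly infinite ground terms, write $u\succ v$ if $\mathsf{gt}(F,u,v)$ has a successful ground derivation for some $F$.

**Lemma 4.3 (Acyclicity).** *The relation $\succ$ has no cycle.*

*Proof.* Take a cycle for which the total length of the derivations is minimal. None of them starts with (G1), because $\mathsf 0\succ v$ never holds. So all terms on the cycle are pairs. If some derivation starts with (G2), then the left components form a cycle after omitting the (G3)-edges, along which they are equal. Otherwise, the right components form a cycle. In both cases the total length decreases, a contradiction. ∎

**Lemma 4.4 (Finite Terms Have Ranks).** *For every pattern $q$, we have $h^{\mathit{oc}}_{\mathcal P}(q^\circ)\le h^\infty_{\widehat{\mathcal P}}(\widehat{q^\circ})$.*

*Proof.* Take a ground derivation over finite terms from an instance of $q^\circ$. Let it have length $n\ge1$, clauses $c_j$, and substitutions $\gamma_j$. We construct a ground derivation of $\widehat{\mathcal P}$ that is at least as long.

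*Ranks.* For $1\le e\le e(n)$, let
$$U_e=\{t\gamma_j\mid j\le n,\ e(j)\le e,\ t\in\mathit{Sub}(c_j)\}.$$
By (2), $|U_e|<M\cdot2^{2^{e+1}}\le2^{2^{M+e+1}}$. For a finite ground term $v$, let $r_e(v)$ be the number of elements of $U_e$ that are subterms of $v$. Let $\beta_e(v)$ be the complete tree of pairs of depth $M+e+1$ whose leaves spell $r_e(v)$ in binary, with the most significant bit on the left. We define
$$\lambda(v)=\langle\beta_1(v),\langle\beta_2(v),\ldots\langle\beta_{e(n)}(v),\mathsf 0\rangle\ldots\rangle\rangle.$$

Let $v=t\gamma_j$ with $t\in\mathit{Sub}(c_j)$, and let $u$ be a direct subterm of $v$. Then $r_e(v)\ge r_e(u)$ for all $e$. The inequality is strict for $e=e(j)$, because $v\in U_{e(j)}$ is not a subterm of $u$. Let $e\le e(j)$ be the first index where it is strict.

To prove $\mathsf{gt}(F,\lambda(v),\lambda(u))$, use (G3) $e-1$ times and (G2) once. Then descend to the first differing bit in $M+e+1$ steps and apply (G1). This consumes $M+1+2e$ units of fuel, so the fuel of tick $j$ suffices.

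*Encoding.* For $v=f(v_1,\ldots,v_m)$, put $\mathit{enc}(v)=\mathsf{node}(f(\mathit{enc}(v_1),\ldots,\mathit{enc}(v_m)),\lambda(v))$. In step $j$, instantiate each $R_t$ by $\lambda(t\gamma_j)$ and each variable $X$ of $c_j$ by the first argument of $\mathit{enc}(X\gamma_j)$. Then every $\widehat t$ with $t\in\mathit{Sub}(c_j)$ becomes $\mathit{enc}(t\gamma_j)$.

*Counters.* For an atom occurrence $B$ in the derivation, let $b(B)$ be the number of steps after which $B$ is leftmost. Let $d(B)$ be the number of steps after which $B$ and all its descendants have disappeared. If the respective event does not occur, use the value $n$. We represent $B=p(\vec v)$ by $p(\mathit{enc}(\vec v),z_{b(B)},z_{d(B)})$.

If step $j$ replaces $A$ by $B_1,\ldots,B_k$ with $k\ge1$, then
$$b(A)=j-1,\qquad b(B_1)=j,\qquad d(B_i)=b(B_{i+1}),\qquad d(B_k)=d(A).$$
For $k=0$, we have $b(A)=j-1$ and $d(A)=j$. So step $j$ is simulated by a step with $\widehat c_j$, the $j$-th tick, and the successful tests constructed above. The initial atom is an instance of $\widehat{q^\circ}$. ∎

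For the converse, we must allow terms that are not proper encodings. We decode arbitrary ground terms by
$$\mathit{dec}(\mathsf{node}(f(v_1,\ldots,v_m),r))=f(\mathit{dec}(v_1),\ldots,\mathit{dec}(v_m))\quad\text{for }f\in\Sigma,$$
and $\mathit{dec}(v)=\mathsf a$ in all other cases. For infinite terms, this definition is read position by position.

Let $A=p(\vec v,z,z')$ be a ground atom with $p\in\Delta$ such that $\widehat\pi(A)$ is finite. An unfiltered position $i_1i_2\cdots$ of $\mathit{dec}(v_l)$ corresponds to the unfiltered position $1i_11i_2\cdots$ of $v_l$. Hence $q_A=\pi(p(\mathit{dec}(\vec v)))$ is a pattern, and it depends only on $\widehat\pi(A)$. We call a step with a clause $\widehat c$ a *main step*.

**Lemma 4.5 (Ranked Derivations Have Finite Witnesses).** *Every ground derivation of $\widehat{\mathcal P}$ from $A$ has at most $h^{\mathit{oc}}_{\mathcal P}(q_A^\circ)+1$ main steps.*

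*Proof.* Suppose there are $n+1$ main steps, and let the first $n$ use the clauses $\widehat c_j$ and the substitutions $\gamma_j$. All tests of these $n$ steps have succeeded. Let $N$ be the finite set of all $\widehat t\gamma_j$ with $j\le n$ and non-variable $t\in\mathit{Sub}(c_j)$.

Every $v\in N$ has the form $\mathsf{node}(f(v_1,\ldots,v_m),r)$. Each $v_i$ has the root $\mathsf{node}$ and a second argument $r_i$ with $r\succ r_i$. Choose $d$ larger than the depth of $q_A^\circ$, and define $\varphi$ as follows:

- For $v\in N$ as above, $\varphi(v)=f(\varphi(v_1),\ldots,\varphi(v_m))$.
- For $v\notin N$, $\varphi(v)$ results from $\mathit{dec}(v)$ by replacing all subterms at depth $d$ by $\mathsf a$.

The recursion is well founded by Lemma 4.3 and the finiteness of $N$. Induction along it shows that $\varphi(v)$ is finite and agrees with $\mathit{dec}(v)$ at all positions of length less than $d$. Since $q_A^\circ$ is linear, $p(\varphi(\vec v))$ is an instance of $q_A^\circ$.

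Put $\gamma_j'(X)=\varphi(\widehat X\gamma_j)$. Structural induction gives $\varphi(\widehat t\gamma_j)=t\gamma_j'$ for all $t\in\mathit{Sub}(c_j)$. Now take the queries just before the main steps, which contain no auxiliary atoms. Delete the counters and apply $\varphi$ to the remaining arguments. The result is a ground derivation of $\mathcal P$ of length $n$ over finite terms, starting with $p(\varphi(\vec v))$. Hence $n\le h^{\mathit{oc}}_{\mathcal P}(q_A^\circ)$. ∎

**Theorem 4.6 (Completeness with Occur Check).** *For every definite program $\mathcal P$ and every filter $\pi$, the following are equivalent:*

1. *$\mathcal P$ terminates for $\pi$ with occur check.*
2. *$\widehat{\mathcal P}$ terminates for $\widehat\pi$ without occur check.*
3. *All terms of $S_{\widehat\pi}$ terminate for $\mathcal R_{\widehat{\mathcal P}}$.*

*Moreover, there is a constant $C$ such that for every pattern $q$ and $h=h^{\mathit{oc}}_{\mathcal P}(q^\circ)$,*
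$$h\ \le\ h^\infty_{\widehat{\mathcal P}}(\widehat{q^\circ})\ \le\ C\,(h+1)\log\log(h+4).$$

*Proof.* Statements 2 and 3 are equivalent by Theorem 3.2. Lemma 4.4 gives the lower bound. It also shows that 2 implies 1, since $\widehat\pi(\widehat{q^\circ})$ is finite and ground.

Assume 1. By (1), it suffices to bound the ground derivations from every atom $A$ with finite $\widehat\pi(A)$, where the bound may depend only on $\widehat\pi(A)$. A $\mathsf{tick}$-atom permits one step. A $\mathsf{gt}$-atom permits at most $\ell+1$ steps, where $\ell$ is the number of leading $\mathsf s$-symbols of its fuel. This settles the auxiliary predicates.

Now let $A=p(\vec v,z,z')$ with $p\in\Delta$. By Lemma 4.5, there are at most $h_A+1$ main steps, where $h_A=h^{\mathit{oc}}_{\mathcal P}(q_A^\circ)<\infty$. In every query, the counter arguments of the non-$\mathsf{gt}$ atoms form a sequence $(y_0,y_1),(y_1,y_2),\ldots$, where $y_0$ is the result of the last tick or, initially, $z$. This property is preserved by every clause, so each tick continues from the previous one.

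Hence the fuel of the $j$-th tick has at most $|\widehat\pi(A)|+2j$ leading $\mathsf s$-symbols. Each main step creates one tick and a bounded number of tests, which gives the required bound.

If $A$ is an instance of $\widehat{q^\circ}$, then $q_A=q$ and $z=z_0$. By (2), the fuel of the first $h+1$ ticks is $O(\log\log(h+4))$. This gives the upper bound. ∎

## 5. Transforming Logic Programs into Ordinary TRSs

We now construct a TRS whose termination, on all finite terms and under unrestricted rewriting, is equivalent to termination of $\mathcal P$ for $\pi$. The construction rests on two ideas.

The first is to guess a short *name* for the value of every term in a clause. A table records the root symbol and the names of the arguments of each named value. Then unification reduces to comparing names and table entries.

The second idea deals with terms that represent no reachable state. The TRS regularly restarts from a stored query, each time with a larger budget of steps. Restarting is a standard device in reductions to uniform halting problems, cf. [Herman 1971].

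### 5.1 The Transformation

The only defined symbol is $\mathsf{run}$. A state has the form $\mathsf{run}(G,L,T,F,W,I,J)$, where

- $G$ is a list of tasks and $L$ is a list of guessed names,
- $T$ is the table and $F$ is the length of names,
- $W$ is the stored query,
- $I$ is the remaining budget, and $J$ accumulates the next budget.

Lists are built with $::$ and $[\,]$. Names are built from $\mathsf b_0/1$, $\mathsf b_1/1$, and $\mathsf e/0$, and are read as binary numbers with the most significant bit outermost. Patterns are written with fresh copies $\bar f$ and $\bar p$ of the filtered symbols. All auxiliary symbols are fresh.

The notation $\tau\rightsquigarrow\tau_1,\ldots,\tau_r$ abbreviates the rule
$$\mathsf{run}(\tau::G,L,T,F,W,\mathsf s(I),J)\to\mathsf{run}(\tau_1::\cdots::\tau_r::G,L,T,F,W,I,\mathsf s^2(J)).$$
We write $\varepsilon$ if $r=0$. An annotation $T:l\mapsto r$ means that the argument $T$ is replaced by $l$ on the left and by $r$ on the right, and likewise for $L$.

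For $E=f(N_1,\ldots,N_n)$, let $\mathit{chk}(N,E)$ be the task $\mathsf{def}(N,E)$. If $\kappa=\mathit{oc}$, it is followed by the tasks $\mathsf{above}(N,N_1),\ldots,\mathsf{above}(N,N_n)$.

**Definition 5.1 (The TRS $\mathcal O^\kappa_{\mathcal P,\pi}$).** The TRS contains the *restart rule*
$$\mathsf{run}(G,L,T,F,W,\mathsf 0,J)\to\mathsf{run}(\mathsf{call}(\mathsf{query}(W))::[\,],\ [\,],\ \mathsf{nil},\ \mathsf s(F),\ W,\ \mathsf s(J),\ \mathsf 0)$$
and the following rules, where $i\in\{0,1\}$ and the first rule creates $M$ copies of the $\mathsf{new}$-task:
$$\begin{array}{rcll}
\mathsf{call}(X)&\rightsquigarrow&\mathsf{new}(F,\mathsf e),\ldots,\mathsf{new}(F,\mathsf e),\ \mathsf{go}(X)\\
\mathsf{new}(\mathsf s(F'),N)&\rightsquigarrow&\mathsf{new}(F',\mathsf b_i(N))\\
\mathsf{new}(\mathsf 0,N)&\rightsquigarrow&\varepsilon&L:L\mapsto N::L\\[1mm]
\mathsf{def}(\mathsf b_i(N),E)&\rightsquigarrow&\mathsf{def}(\mathsf b_i(N),E)&T:\mathsf{nil}\mapsto\mathsf{br}(\mathsf{nil},\mathsf{nil})\\
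\mathsf{def}(\mathsf b_0(N),E)&\rightsquigarrow&\mathsf{def}(N,E),\ \mathsf{left}(T_1)&T:\mathsf{br}(T_0,T_1)\mapsto T_0\\
\mathsf{def}(\mathsf b_1(N),E)&\rightsquigarrow&\mathsf{def}(N,E),\ \mathsf{right}(T_0)&T:\mathsf{br}(T_0,T_1)\mapsto T_1\\
\mathsf{def}(\mathsf e,E)&\rightsquigarrow&\varepsilon&T:\mathsf{nil}\mapsto\mathsf{leaf}(E)\\
\mathsf{def}(\mathsf e,E)&\rightsquigarrow&\varepsilon&T:\mathsf{leaf}(E)\mapsto\mathsf{leaf}(E)\\
\mathsf{left}(T_1)&\rightsquigarrow&\varepsilon&T:T_0\mapsto\mathsf{br}(T_0,T_1)\\
\mathsf{right}(T_0)&\rightsquigarrow&\varepsilon&T:T_1\mapsto\mathsf{br}(T_0,T_1)\\[1mm]
\mathsf{above}(\mathsf b_i(N),\mathsf b_i(N'))&\rightsquigarrow&\mathsf{above}(N,N')\\
\mathsf{above}(\mathsf b_1(N),\mathsf b_0(N'))&\rightsquigarrow&\varepsilon
\end{array}$$

For each $p/n\in\Delta$ and each $f/n\in\Sigma$, let $i_1<\cdots<i_r$ be the unfiltered positions of that symbol. Let $\vec Y=Y_{i_1},\ldots,Y_{i_r}$, and let $\Lambda$ be the list of tasks $\mathsf{call}(\mathsf{is}(N_{i_1},Y_{i_1})),\ldots,\mathsf{call}(\mathsf{is}(N_{i_r},Y_{i_r}))$. We add the *loading rules*
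$$\begin{aligned}
\mathsf{go}(\mathsf{query}(\bar p(\vec Y)))&\rightsquigarrow\Lambda,\ \mathsf{call}(p(N_1,\ldots,N_n)),\\
\mathsf{go}(\mathsf{is}(N,\bar f(\vec Y)))&\rightsquigarrow\mathit{chk}(N,f(N_1,\ldots,N_n)),\ \Lambda,
\end{aligned}$$
both annotated with $L:N_1::\cdots::N_n::L\mapsto[\,]$.

Finally, let $c$ be a clause $H\ \text{:–}\ B_1,\ldots,B_k$ with $\mathit{Sub}(c)=\{t_1,\ldots,t_m\}$. Take a variable $N_t$ for each $t\in\mathit{Sub}(c)$. For an atom or non-variable term $B=g(s_1,\ldots,s_n)$ of $c$, put $\widetilde B=g(N_{s_1},\ldots,N_{s_n})$. We add the *clause rule*
$$\mathsf{go}(\widetilde H)\rightsquigarrow\Theta_c,\ \mathsf{call}(\widetilde B_1),\ldots,\mathsf{call}(\widetilde B_k)\qquad L:N_{t_1}::\cdots::N_{t_m}::L\mapsto[\,],$$
where $\Theta_c$ lists $\mathit{chk}(N_t,\widetilde t)$ for all non-variable $t\in\mathit{Sub}(c)$.

All rules satisfy the variable condition. Their total size is linear in the size of $\mathcal P$ and the signature, where a symbol of arity $n$ has size $n+1$. For a pattern $q$, we put
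$$\mathit{start}(q)=\mathsf{run}([\,],[\,],\mathsf{nil},\mathsf 0,q,\mathsf 0,\mathsf 0).$$

### 5.2 Soundness and Completeness

We first consider states whose arguments are arbitrary ground constructor terms. A *phase* is a maximal sequence of non-restart steps following a restart. It consists of *rounds*, of which the last may be incomplete. A round processes one $\mathsf{call}$-task: it guesses $M$ names, applies a loading or clause rule, and executes the checks created by that rule.

Let $F$ have $\ell$ leading $\mathsf s$-symbols during a phase. All names completed in this phase have exactly $\ell$ bits. Since the table starts as $\mathsf{nil}$, it represents a partial map from these names to entries $f(N_1,\ldots,N_n)$. The rules give the checks the following meaning.

- The task $\mathsf{def}(N,E)$ takes at most $3\ell+1$ steps. Given enough budget, it finishes iff the table has either no entry for $N$ or the entry $E$. Afterwards, the entry for $N$ is $E$, and all other entries are unchanged.
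- The task $\mathsf{above}(N,N')$ takes at most $\ell$ steps. Given enough budget, it finishes iff $N>N'$.

So every round, complete or not, has $O(\ell+1)$ steps.

For a ground constructor term $w$, put $\mu(w)=|w|+1+h^\kappa_{\mathcal P}(w^\circ)$ if $w$ is a pattern, and $\mu(w)=|w|+1$ otherwise.

**Lemma 5.2 (Length of a Phase).** *A phase with stored query $w$ has $O((\ell+1)\,\mu(w))$ steps.*

*Proof.* Loading rounds consume distinct positions of $w$, so there are at most $|w|$ of them. They precede all clause rounds. Suppose that $n\ge1$ clause rounds are completed. It suffices to show that $w$ is a pattern and $n\le h^\kappa_{\mathcal P}(w^\circ)$.

Consider the table after the last completed round. It contains the entries of all completed rounds. Define $\mathit{val}(N)\in\mathcal T^\infty(\Sigma)$ by
$$\mathit{val}(N)=f(\mathit{val}(N_1),\ldots,\mathit{val}(N_m))\quad\text{if the entry for }N\text{ is }f(N_1,\ldots,N_m),$$
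and $\mathit{val}(N)=\mathsf a$ if there is no entry. For $\kappa=\mathit{oc}$, every entry satisfies $N>N_i$ for all $i$, so all values are finite. Thus $\mathit{val}(N)\in\mathcal U^\kappa$ in both cases.

By induction on $t$, a task $\mathsf{call}(\mathsf{is}(N,t))$ and its subtasks can only have finished if $t=\pi(\mathit{val}(N))$. Hence $w$ is a pattern, and the first call of a program predicate denotes, under $\mathit{val}$, an instance of $w^\circ$.

In a completed round for the clause $c$, let $\gamma(X)$ be the value of the name chosen for $N_X$. By induction on $t\in\mathit{Sub}(c)$, the checks ensure that the name chosen for $N_t$ has the value $t\gamma$. So the round replaces a call denoting $H\gamma$ by calls denoting $B_1\gamma,\ldots,B_k\gamma$. The $n$ rounds therefore form a ground derivation, and Lemma 2.2 applies. ∎

In a reduction from $\mathit{start}(q)$, the $j$-th phase has names of length $j$ and the budget $2^j-1$.

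**Lemma 5.3 (Simulation).** *Let $D$ be a finite ground derivation from an instance $A$ of $q^\circ$. For every $j$, the $j$-th phase from $\mathit{start}(q)$ can be carried out so that it either exhausts its budget or performs one round for each step of $D$.*

*Proof.* We give each guessed name an intended value.

- In the first round, the intended values are the arguments of $A$.
- In a round for $\mathsf{is}(N,t)$, they are the direct subterms of the intended value of $N$.
- In the round for a step of $D$ with clause $c$ and substitution $\gamma$, they are the terms $t\gamma$ with $t\in\mathit{Sub}(c)$.

Surplus names get the value $\mathsf a$. This fixes a sequence of values in advance, in the order of guessing.

Each guess costs at least one step, so only the first $2^j$ members of the sequence can be needed within the budget. Assign distinct $j$-bit names to the distinct values among them. For $\kappa=\mathit{oc}$, assign the names in order of increasing term size. Now guess accordingly.

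Equal values have equal names, so the intended loading and clause rules match. Distinct values have distinct names, so an entry is determined by its name, and no $\mathsf{def}$-task fails. Proper subterms of finite terms are smaller, so no $\mathsf{above}$-task fails. ∎

**Theorem 5.4 (Complete Transformation into Ordinary TRSs).** *Let $\mathcal P$ be any definite program, let $\pi$ be any filter, and let $\kappa\in\{\mathit{oc},\infty\}$. The ordinary TRS $\mathcal O^\kappa_{\mathcal P,\pi}$ terminates on all terms iff $\mathcal P$ terminates for $\pi$ under $\kappa$. Moreover, there is a constant $C$ such that for every pattern $q$ and $m=h^\kappa_{\mathcal P}(q^\circ)+|q|+1$,*
$$h^\kappa_{\mathcal P}(q^\circ)\ \le\ \mathit{dh}(\mathit{start}(q))\ \le\ C\,m\log m.$$

*Proof.* Suppose that $h^\kappa_{\mathcal P}(q^\circ)=\infty$. In phase $j$, apply Lemma 5.3 to a ground derivation of length $2^j$. Then every phase exhausts its budget, so $\mathit{start}(q)$ has an infinite reduction.

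If the height is finite, apply the lemma in every phase to a longest ground derivation. Either the reduction is infinite, or some phase simulates the whole derivation. This proves the lower bound.

For the upper bound, let $m<\infty$. If phase $j$ is followed by a restart, Lemma 5.2 gives $2^j-1=O((j+1)m)$. Hence $j=O(\log m)$, and then $2^j=O(m\log m)$. If $j$ is the last such phase, the whole reduction has at most $\sum_{i\le j+1}2^i=O(m\log m)$ steps. If there is no such phase, it has at most two steps.

It remains to prove termination on all terms, assuming that $\mathcal P$ terminates for $\pi$. By [Arts and Giesl 2000, Thm. 6], a non-terminating ordinary TRS has an infinite chain of dependency pairs. In our rules, $\mathsf{run}$ occurs exactly at the root of both sides. So such a chain is a reduction with infinitely many root steps.

In every term of this reduction, replace all maximal proper subterms with root $\mathsf{run}$, and all remaining variables, by $\mathsf e$. A term with root $\mathsf{run}$ keeps this root under rewriting, so steps below the root become identities. Root steps remain steps, because the arguments in all rules are constructor terms. We obtain an infinite reduction of states with ground constructor arguments.

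Every non-restart step removes an $\mathsf s$ from the budget, so there are infinitely many restarts. After the first restart, a phase with $b$ steps is followed by one with $2b+1$ steps. On the other hand, $\ell$ grows by one per phase, and the stored query $w$ never changes. By (1), $\mu(w)$ is finite. So the lengths of the phases grow exponentially, whereas Lemma 5.2 bounds them linearly. This is a contradiction. ∎

## 6. Discussion and Limitations

As statements about termination, Theorems 3.2, 4.6, and 5.4 are exact and impose no condition on the definite program. For derivation heights, only Theorem 3.2 achieves a constant factor. We have not been able to remove the factors $\log\log h$ and $\log m$ in the other two theorems, nor to prove that they are unavoidable.

We can show that the first factor is inherent in comparing ranks, however they are represented. The argument is related to covers of the greater-than relation by equality tests, cf. [Pitassi et al. 2023].

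**Theorem 6.1 (Cost of Comparing Ranks).** *Consider a program with $b\ge2$ clauses and a finite atom $Q$ whose variables are $X$ and $Y$. Write $u\sqsupset v$ if $Q[X/u,Y/v]$ has a successful ground derivation, and assume that $\sqsupset$ is irreflexive. Let $v_1,\ldots,v_N$ be such that for all $i<j$, the relation $v_j\sqsupset v_i$ holds by a derivation of length at most $\ell$. Then $N<3\,(b^\ell)!$. In particular, $\ell=\Omega(\log\log N)$ for a fixed program.*

*Proof.* Colour each pair $i<j$ by the clause sequence of its derivation. No successful sequence is a proper prefix of another, so there are at most $k=b^\ell$ colours. By Lemma 2.2, each colour determines a pair $(s,t)=(X\theta,Y\theta)$. All its ground instances belong to $\sqsupset$, and they include all pairs $(v_j,v_i)$ of that colour.

Every $k$-colouring of the pairs of $3\,k!$ points has a monochromatic triangle [Greenwood and Gleason 1955]. So if $N\ge3\,k!$, there are terms $u,v,w$ and a pair $(s,t)$ as above with
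$$(u,v)=(s,t)\gamma_1,\qquad(u,w)=(s,t)\gamma_2,\qquad(v,w)=(s,t)\gamma_3.$$
Here $\gamma_1$ and $\gamma_2$ agree on the variables of $s$, and $\gamma_2$ and $\gamma_3$ agree on those of $t$. Thus $\gamma_1$ and $\gamma_3$ agree on the common variables of $s$ and $t$. Using $\gamma_3$ on $s$ and $\gamma_1$ on $t$ gives the instance $(v,v)$, which contradicts irreflexivity. ∎

The fuel in Section 4 therefore has the optimal order of growth for this task. Theorem 6.1 does not exclude a faster simulation of the occur check that avoids such comparisons.

We report no experiments. Theorems 3.2 and 3.3 concern the TRSs and dependency pairs of [SGST] as they stand, so they justify non-termination proofs without a new transformation. In contrast, the systems of Sections 4 and 5 contain counters and guesses that current provers may find difficult. Cut and negation are outside the scope of our results.

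## 7. Conclusion

The transformation of Schneider-Kamp, Giesl, Serebrenik, and Thiemann characterizes termination without occur check exactly, which settles their open problem. Their dependency pair criterion is exact for the class of queries that its filter describes, and in particular for all well-moded programs. Adding ranks makes the transformation exact with occur check. For both semantics, guessing names and restarting yields an ordinary TRS of linear size with the same termination behavior. It remains open whether the last two constructions can preserve derivation heights up to a constant factor.

## References

Aguzzi, G. and Modigliani, U. 1993. Proving termination of logic programs by transforming them into equivalent term rewriting systems. In *FSTTCS '93*. LNCS 761, 114–124.

Apt, K. R. and Pedreschi, D. 1993. Reasoning about termination of pure Prolog programs. *Information and Computation 106*, 1, 109–157.

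Apt, K. R. and Pellegrini, A. 1994. On the occur-check-free Prolog programs. *ACM Transactions on Programming Languages and Systems 16*, 3, 687–726.

Arts, T. and Giesl, J. 2000. Termination of term rewriting using dependency pairs. *Theoretical Computer Science 236*, 133–178.

Bezem, M. 1993. Strong termination of logic programs. *Journal of Logic Programming 15*, 79–97.

Endrullis, J., Geuvers, H., Simonsen, J. G., and Zantema, H. 2011. Levels of undecidability in rewriting. *Information and Computation 209*, 2, 227–245.

Giesl, J., Ströder, T., Schneider-Kamp, P., Emmes, F., and Fuhs, C. 2012. Symbolic evaluation graphs and term rewriting: A general methodology for analyzing logic programs. In *PPDP '12*, 1–12.

Greenwood, R. E. and Gleason, A. M. 1955. Combinatorial relations and chromatic graphs. *Canadian Journal of Mathematics 7*, 1–7.

Herman, G. T. 1971. Strong computability and variants of the uniform halting problem. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik 17*, 115–131.

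Huet, G. 1976. *Résolution d'équations dans des langages d'ordre 1, 2, …, ω*. Thesis, Université Paris VII.

Marchiori, M. 1994. Logic programs as term rewriting systems. In *ALP '94*. LNCS 850, 223–241.

Nisan, N. 1993. The communication complexity of threshold gates. In *Combinatorics, Paul Erdős is Eighty*, Vol. 1, 301–315.

Ohlebusch, E. 2001. Termination of logic programs: Transformational methods revisited. *Applicable Algebra in Engineering, Communication and Computing 12*, 73–116.

Pedreschi, D., Ruggieri, S., and Smaus, J.-G. 2002. Classes of terminating logic programs. *Theory and Practice of Logic Programming 2*, 3, 369–418.

Pitassi, T., Shirley, M., and Shraibman, A. 2023. The strength of equality oracles in communication. In *ITCS '23*.

[SGST] Schneider-Kamp, P., Giesl, J., Serebrenik, A., and Thiemann, R. 2009. Automated termination proofs for logic programs by term rewriting. *ACM Transactions on Computational Logic 11*, 1. arXiv:0803.0014.

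Schneider-Kamp, P., Giesl, J., and Nguyen, M. T. 2010. The dependency triple framework for termination of logic programs. In *LOPSTR '09*. LNCS 6037, 37–51.
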